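\documentclass[nofootinbib]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks

\begin{document}

\title{Fermion condensate at the event horizon from canonical quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-point Green's function of a free Dirac field is studied with one point on the horizon of a Schwarzschild black hole. The canonical anticommutation relations are retained, and no {\it ad hoc} source is introduced. It is proved that, in the Hartle-Hawking state, the renormalized condensate $\langle\bar\psi\psi\rangle$ at the horizon is strictly positive for every nonzero fermion mass, and explicit bounds on it are obtained from both sides. The DeWitt-Schwinger value turns out to be an upper bound for all masses. The condensate falls short of it by a fraction of at most $2/(m^2+2)$, where $m$ is the horizon radius in units of the reduced Compton wavelength. For light fermions the condensate vanishes linearly with the mass, and is at least three times its flat-space value at the Hawking temperature.
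\end{abstract}

\maketitle

\section{Introduction}

A black hole polarizes the vacuum of the quantum fields around it. Besides producing the Hawking radiation~\cite{Hawking}, it changes local expectation values. For fermions the simplest of these is the condensate $\langle\bar\psi\psi\rangle$, the order parameter of chiral symmetry. Does such a condensate exist at the event horizon, and how large is it?

Dzhunushaliev and Folomeev~\cite{DF} approached the first question by postulating that the anticommutation relations change near the horizon. They represented this change by an {\it ad hoc} source in the Dirac equation, found regular solutions numerically for one value of the mass, and interpreted them as two-point functions of a condensate. (A later version of their preprint interprets them as Feynman propagators.) In that approach the quantum state is unspecified and the amplitude is arbitrary, so that neither the sign nor the size of the condensate is determined.

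Here we show that the postulate is not needed. We prove that the canonically quantized field in the Hartle-Hawking state has a nonzero condensate at the horizon for every nonzero mass, and we bound it from both sides. To this end, we express the condensate through the minimum of an energy integral and reduce this integral to one dimension. The proof is analytic throughout.

The corresponding scalar problem is well studied. Candelas~\cite{Candelas} found the massless Green's function with one point on the horizon in closed form, and massive fields were treated numerically and by approximations in Refs.~\cite{Anderson,TK}. For spin $1/2$, the stress-energy tensor of the massless field was computed numerically in Ref.~\cite{Carlson}. The chiral condensate near a four-dimensional black hole has been investigated with heat-kernel and curvature expansions~\cite{FT,TWZ}. In particular, the mass derivative of the potential in Eq.~(3.5) of Ref.~\cite{TWZ} is the DeWitt-Schwinger value that appears below. Nomura and Yoshida~\cite{NY} avoid such expansions, and solve the two-dimensional Gross-Neveu model numerically. We know of no earlier bounds, and no proof of the sign, that hold in four dimensions for all masses.

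The tools we use are classical: the function of Candelas, Kato's inequality~\cite{HSU}, estimates of a capacity by prescribed level surfaces and flux tubes~\cite{PS}, and the Liouville transformation.

\section{Propagator and condensate in the Hartle-Hawking state}

We measure lengths in units of the horizon radius $r_H$ and put $m=r_H\tilde m>0$, where $\tilde m$ is the fermion mass. The Hartle-Hawking state is the equilibrium state of the canonically quantized field at the temperature $T_H=1/(4\pi)$. As usual~\cite{HH,GP}, we define its propagator on the complete Riemannian manifold
\begin{equation}
ds^2=\frac{dr^2}{f}+4f\,d\chi^2+r^2\left(d\theta^2+\sin^2\theta\,d\varphi^2\right),\qquad f=1-\frac1r ,
\label{metric}
\end{equation}
where $2\chi$ is the imaginary time and $\chi$ has period $2\pi$. The horizon is the regular sphere $r=1$. The Dirac matrices are Hermitian. Since the metric is Ricci flat, $(\gamma^\mu\nabla_\mu)^2=\nabla^2$, and the propagator is
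\begin{equation}
\langle\psi(X)\bar\psi(X_0)\rangle=(m-\gamma^\mu\nabla_\mu)\,G(X,X_0),\qquad G=(-\nabla^2+m^2)^{-1},
\label{propagator}
\end{equation}
with the inverse taken in $L^2$. It obeys the Dirac equation with the ordinary delta-function source.

Let $d$ be the geodesic distance and $\ell=d^2/4$. In flat space $G=g_0(\ell)/(16\pi^2\ell)$, where
\begin{equation}
g_0(\ell)=2m\sqrt\ell\,K_1(2m\sqrt\ell)=1+m^2\ell\,[\Lambda(\ell)-1]+O(\ell^2\ln\ell),\qquad
\Lambda(\ell)=\ln(m^2\ell)+2\gamma_E ,
\label{g0}
\end{equation}
and $\gamma_E$ is Euler's constant. We shall use the standard properties
\begin{equation}
g_0''=\frac{m^2g_0}{\ell},\qquad \int_0^\infty g_0^2\,d\ell=\frac1{3m^2},\qquad
P\equiv-\frac{g_0'}{g_0}>0,\qquad P=-m^2\Lambda(\ell)+o(1)\quad(\ell\to0).
\label{g0prop}
\end{equation}

Place $X_0$ on the horizon at $\theta=0$. The rotations in $\chi$ and $\varphi$ leave $X_0$ fixed and single out a basis of four unit spinors $\xi$ there. The reflections $\chi\to-\chi$ and $\varphi\to-\varphi$ permute these spinors. In a Ricci-flat space the Van Vleck determinant is $1+O(d^4)$, and the coefficient of the logarithm in the Hadamard expansion~\cite{Christensen} is the flat one at $d=0$. The expansion therefore reads
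\begin{equation}
\Phi\equiv16\pi^2G(X,X_0)\,\xi=\left[\frac{g_0(\ell)}{\ell}-\mathcal C(m)\right]\xi_\parallel+O(d\ln d).
\label{Hadamard}
\end{equation}
Here $\xi_\parallel$ is the parallel transport of $\xi$ along geodesics from $X_0$, and the gradient of the remainder is $O(\ln d)$. By symmetry, the real constant $\mathcal C$ is the same for all four $\xi$.

The condensate is minus the trace of \eqref{propagator} at coincident points, after subtraction of the flat-space term. The derivative term reverses chirality and has no trace. Restoring $r_H$, we have
\begin{equation}
\langle\bar\psi\psi\rangle_H=\frac{m\,\mathcal C(m)}{4\pi^2r_H^3}.
\label{condensate}
\end{equation}
There is no renormalization ambiguity in this expression. A term proportional to the scalar curvature vanishes, and a term proportional to $m^3$ is fixed by requiring zero in the Minkowski vacuum.

Our result is the following: \textit{for every $m>0$,}
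\begin{equation}
\boxed{\ \frac{7}{120\,(m^2+2)}\ \le\ \mathcal C(m)\ \le\ \min\left\{\frac{7}{120\,m^2},\ \sqrt{\frac7{40}}\right\}.\ }
\label{main}
\end{equation}
\textit{For $m<1$ one also has}
\begin{equation}
\mathcal C(m)\ge\frac{1-m^2}{8}+m^2\ln m^2 .
\label{light}
\end{equation}
\textit{Moreover, for every $m>0$ and all $X\neq X_0$,}
\begin{equation}
|G(X,X_0)\,\xi|\le\frac{e^{-\Sigma w}}{16\pi^2w},\qquad \Sigma=\sqrt{m^2+\frac1{16}},\qquad w=r-1+\sin^2\frac\theta2 .
\label{decay}
\end{equation}

\section{Two-point Green's function near the event horizon}

We introduce the quantities
\begin{equation}
x=r-1,\quad y=\sin^2\frac\theta2,\quad w=x+y,\quad z=r-y,\quad R=1+w,\quad q=y(1-y),\quad h=fq,\quad \omega=\frac{wz}{r^2}.
\end{equation}
They satisfy
\begin{equation}
wz=xr+q,\qquad Rz=r^2-y^2,\qquad \omega=f+\frac q{r^2}=\frac wR\left(1-\frac{y^2}{r^2}\right).
\label{identities}
\end{equation}
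After integration over $\chi$ and $\varphi$, the volume element is $16\pi^2r^2dx\,dy$. A function of $w$ alone has the Laplacian $\nabla^2F=(z/r^2)(wF)''$; thus $1/(16\pi^2w)$ is the Green's function of Ref.~\cite{Candelas}. Near $X_0$ the function $\ell$ is smooth in $x,y$ and obeys $xr\,\ell_x^2+q\,\ell_y^2=r^2\ell$. Solving this equation to second order gives
\begin{equation}
\ell=w+\frac{w^2}{3}+O(w^3).
\label{distance}
\end{equation}

In the orthonormal frame along $r,\chi,\theta,\varphi$, the covariant derivative is
\begin{equation}
\nabla=d-\frac12\left[r^{-2}\gamma^1\gamma^2d\chi+\sqrt f\,\gamma^1\gamma^3d\theta
+\left(\sqrt f\sin\theta\,\gamma^1\gamma^4+\cos\theta\,\gamma^3\gamma^4\right)d\varphi\right].
\end{equation}
On spinors of one chirality we can take $\gamma^1\gamma^2=\gamma^3\gamma^4=i\sigma_3$, $\gamma^1\gamma^3=J\equiv-i\sigma_2$, and $\gamma^1\gamma^4=i\sigma_1$, and we choose $\xi=(1,0)$. The connection is invariant under complex conjugation combined with $(\chi,\varphi)\to(-\chi,-\varphi)$. Hence $\Phi$ and $\xi_\parallel$ have the form $e^{i(\chi+\varphi)/2}\Psi(x,y)$ with a real two-component $\Psi$, and we omit the phase from now on. Such a spinor is smooth when $\Psi_1/\sqrt{1-y}$ and $\Psi_2/\sqrt{xy}$ are smooth functions of $x,y$. Substitution gives
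\begin{equation}
r^2|\nabla\Psi|^2=xr|\partial_x\Psi|^2+q|\nabla_y\Psi|^2+\frac14\Psi\cdot M\Psi,\qquad \nabla_y=\partial_y-\frac12\sqrt{\frac fq}\,J,
\label{gradient}
\end{equation}
where the derivatives along $\chi$ and $\varphi$ produce the matrix
\begin{equation}
M=u+\begin{pmatrix}f+\dfrac y{1-y}&-\sqrt{f/q}\\[2mm]-\sqrt{f/q}&f+\dfrac1x+\dfrac1y\end{pmatrix},\qquad
u=\frac{x(r+1)^2}{4r}=x+\frac{x^3}{4r}.
\label{M}
\end{equation}

Next we split the gradient into parts normal and tangent to the surfaces $w=\text{const}$. Define
\[
\nabla_w=\frac{xr\,\partial_x+q\nabla_y}{wz},\qquad D=\nabla_y-\partial_x .
\]
Then
\begin{equation}
r^2|\nabla\Psi|^2=wz|\nabla_w\Psi|^2+T(\Psi),\qquad T(\Psi)=\frac h\omega|D\Psi|^2+\frac14\Psi\cdot M\Psi .
\end{equation}
The variable $\zeta=yr/w$ is constant along the normal direction. On each surface it runs from $0$ to $1$ as $y$ runs from $0$ to $y_*=\min(1,w)$. Consequently the average
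\begin{equation}
\overline F=\int_0^1F\,d\zeta=\frac1w\int_0^{y_*}Fz\,dy
\end{equation}
commutes with the normal derivative $\partial_w$. Here and below, integrals over $y$ are taken at fixed $w$. The integral of $|\nabla\Psi|^2+m^2|\Psi|^2$ over the region $w>\epsilon$, divided by $16\pi^2$, is the energy
\begin{equation}
E_\epsilon(\Psi)=\int_\epsilon^\infty\left[w^2\,\overline{|\nabla_w\Psi|^2}+m^2w\,\overline{r^2|\Psi|^2/z}+\int_0^{y_*}T(\Psi)\,dy\right]dw .
\label{energy}
\end{equation}

This energy determines $\mathcal C$. Indeed, $\xi_\parallel=(1+O(w^2),O(w))$, and $\nabla_w\xi_\parallel$ is bounded and orthogonal to $\xi_\parallel$. Equations \eqref{Hadamard} and \eqref{distance} then give, as $w\to0$,
\begin{align*}
\Phi_1&=\frac1w+m^2[\Lambda(w)-1]-\frac13-\mathcal C+o(1),&\Phi_2&=O(1),\\
(\nabla_w\Phi)_1&=-\frac1{w^2}+\frac{m^2}w+o(w^{-1}),&(\nabla_w\Phi)_2&=O(w^{-1}).
\end{align*}
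Call a family of finite-energy spinors $\Psi$ \textit{admissible} if $\epsilon\Psi=(1+o(\epsilon),O(\epsilon))$ on the surface $w=\epsilon$. One such family is $\hat\Phi$, defined as $\Phi$ divided by the value of $w\overline{|\Phi|}$ at $w=\epsilon$. Since $\hat\Phi$ solves the homogeneous equation, Green's identity gives for the bilinear form associated with \eqref{energy} and any admissible $\Psi$
\begin{equation}
E_\epsilon(\hat\Phi,\Psi)=-\epsilon^2\,\overline{\Psi\cdot\nabla_w\hat\Phi}\,\Big|_{w=\epsilon}
=\frac1\epsilon-m^2\Lambda(\epsilon)+\frac13+\mathcal C+o(1).
\label{capacity}
\end{equation}
In particular, this is the value of $E_\epsilon(\hat\Phi)$. Since $E_\epsilon(\Psi-\hat\Phi)\ge0$, it is also a lower bound on $E_\epsilon(\Psi)$ for every admissible $\Psi$.

Two elementary tools will be used repeatedly. The first is the Liouville transformation. Let $s(w)$ satisfy $s(0)=0$, $s'(0)=1$, and $s'>0$. By \eqref{g0prop}, the function $p_s=s'P(s)+s''/(2s')$ obeys
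\begin{equation}
p_s^2-p_s'=\frac{m^2N_s}w+c_s,\qquad N_s=\frac{ws'^2}s,\qquad c_s=\frac{3s''^2-2s's'''}{4s'^2},
\label{Liouville}
\end{equation}
and $p_s=-m^2\Lambda(w)+s''(0)/2+o(1)$ as $w\to0$.

The second is a test for polynomials. Form the partial sums of the coefficients, starting from the constant term, and then the partial sums of the resulting sequence. If the latter are all nonnegative, and so is the sum of all the coefficients, the polynomial is nonnegative on $[0,1]$. The reason is that its quotient by $(1-w)^2$ has nonnegative Taylor coefficients. All polynomials to which we apply the test are listed in Table~\ref{tab}.

\begin{table}[h]
\caption{Coefficients of the polynomials used below, multiplied by $10^3$ and rounded down. Rounding down can only decrease a polynomial for $w\ge0$. Every row passes the test.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llrrrrrrrrrrr}
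&Polynomial&$1$&$w$&$w^2$&$w^3$&$w^4$&$w^5$&$w^6$&$w^7$&$w^8$&$w^9$&$w^{10}$\\ \hline
(a)&$w(3+3w-13w^2+8w^3)$&0&3000&3000&$-13000$&8000&&&&&&\\
(b)&$(s_1/w)(H-N_1)$&0&0&0&133&43&44&$-1$&$-11$&$-4$&&\\
(c)&$4s_1'^2(\tilde c-c_1)$&0&50&$-2$&1045&32&$-579$&$-335$&$-27$&13&8&1\\
(d)&$(s_2/w)(\tilde N-N_2)$&0&0&0&187&$-91$&$-73$&$-11$&5&&&\\
(e)&$4s_2'^2(c-c_2)$&7&281&454&$-537$&$-270$&76&17&$-6$&&&\\
(f)&$\rho B_--\Gamma$&0&80&$-97$&22&$-5$&7&6&1&&&\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Decay away from the event horizon}

The matrix $M-u$ has determinant $1+(1-f)^2+y/[f(1-y)]$, while $q$ times its trace equals $1-2q(1-f)+q/f$. The first quantity is not smaller than the second, and so both eigenvalues are at least $q$. The function $(r+1)^2/(4r^2)$ decreases and does not exceed $1$ for $r\ge1$. Using $R\ge r$ and $wz=xr+q$, we find
\begin{equation}
\frac14M\ge\frac{u+q}4\ge wz\,\frac{(R+1)^2}{16R^2}.
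\label{pointwise}
\end{equation}

It follows from \eqref{gradient} that $|\nabla\Phi|^2\ge\big|\nabla|\Phi|\big|^2+(\omega/16)|\Phi|^2$. Combining this with $\nabla^2\Phi=m^2\Phi$ gives $\nabla^2|\Phi|\ge(m^2+\omega/16)|\Phi|$ wherever $\Phi\neq0$. On the other hand, $F=e^{-\Sigma w}/w$ satisfies $\nabla^2F=\omega\Sigma^2F\le(m^2+\omega/16)F$, because $\omega<1$. For any $\delta>0$, the difference $|\Phi|-(1+\delta)F$ is negative near $X_0$, tends to zero at infinity, and cannot have a positive maximum. Letting $\delta\to0$ proves \eqref{decay}.

\subsection{The lower bound on the condensate}

The estimate \eqref{pointwise} is too weak near $X_0$, where the tangential derivative must be retained. We first show that
\begin{equation}
\int_0^wT(\Psi)\,dy\ge\frac\mu4\int_0^w|\Psi|^2dy,\qquad \mu=w+\frac w{2R},\qquad 0<w<1,
\label{Hardy}
\end{equation}
for every smooth $\Psi$.

Take the symmetric matrix $Y=(h-\sqrt h\,\sigma_1)/4$, which vanishes at both ends of the interval. Insert the inequality
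\[
\frac h\omega|D\Psi|^2\ge2\,D\Psi\cdot Y\Psi-\frac\omega h|Y\Psi|^2
\]
into $T$ and integrate by parts. Along the surface, $dh/dy=2f(1-y)-\omega$, and $[J,\sigma_1]=-2\sigma_3$. This gives $\int T\,dy\ge\frac14\int\Psi\cdot M'\Psi\,dy$ with
\[
M'=M-\frac{dh}{dy}\left(1-\frac{\sigma_1}{2\sqrt h}\right)+f\sigma_3-\frac\omega4\left(1+h-2\sqrt h\,\sigma_1\right).
\]
In terms of $\alpha=\omega(1-h)$ and $\beta=fy$, the entries are
\begin{equation}
M'_{11}=u+\frac\omega2+\frac\alpha4+\frac y{1-y}+2\beta,\qquad
M'_{22}=u+\frac\omega2+\frac\alpha4+\frac w{xy}-2f(1-y),\qquad
M'_{12}=-\frac{\beta+\alpha/2}{\sqrt h}.
\end{equation}

We must check that $L=M'-\mu$ is nonnegative. For $w<1$ we have $f\le(1-y)/(2-y)\le1/2$. Therefore $\alpha-f=q(1-fwz)/r^2\ge0$. Also, $u\ge x$ and \eqref{identities} give $u+\omega/2-\mu\ge-y-y^2/4$. Using $hw/(xy)=\alpha-\beta+h(\omega+1/r)$ and $\omega+1/r\ge1$, we obtain
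\begin{equation}
L_{11}\ge\frac\alpha4+2\beta+\nu,\quad \nu=\frac{y^2(3+y)}{4(1-y)};\qquad\qquad
hL_{22}\ge\alpha-\delta,\quad \delta=\beta+\frac{hy^2}4 .
\end{equation}
Here $\delta\le5\beta/4$ and $\alpha-\delta\ge f(1-y)(1-y^3/4)\ge0$. Since $(3+y)(4-y^3)\ge12$, it follows that $\nu(\alpha-\delta)\ge3\beta y/4$. Hence
\begin{equation}
h\det L\ge\alpha\left(\beta-\frac\delta4\right)-\beta(\beta+2\delta)+\nu(\alpha-\delta)\ge\frac\beta{16}\left[f(11-56y)+12y\right].
\end{equation}
The last bracket is nonnegative for $y\le11/56$. For larger $y$ it is at least $(11-43y+44y^2)/(2-y)$, which is positive because $43^2<4\cdot11\cdot44$. This proves \eqref{Hardy}.

We now reduce \eqref{energy} to one dimension. Put $U=\overline{|\Phi|}$. The Cauchy-Schwarz inequality gives $\overline{|\nabla_w\Phi|^2}\ge U'^2$, and $\overline{F|\Phi|^2}\ge U^2/\,\overline{1/F}$ for any positive $F$. For $w<1$ we have $\overline z=1+w^2/3$ and
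\[
\frac1{\overline{z/r^2}}=\frac R{1-\overline{y^2/r^2}}\ge R+R\,\overline{y^2/r^2}
=R+\frac1w\int_0^wy^2\left(1-\frac{y^2}{r^2}\right)dy\ge R+\frac{w^2}3-\frac{w^4}5 .
\]
In the same range, \eqref{Hardy} yields
\[
\int_0^wT(\Phi)\,dy\ge w^2U^2\,\frac{3(3+2w)}{8(1+w)(3+w^2)}\ge w^2U^2\left(\frac38-\frac w7\right),
\]
where the second inequality is equivalent to row (a) of Table~\ref{tab}. For $w>1$ we use \eqref{pointwise} and $r^2/z\ge R$. With $g=wU$, the result is
\begin{equation}
E_\epsilon(\Phi)\ge\frac{g(\epsilon)^2}\epsilon+\int_\epsilon^\infty\left(g'^2+Q_-g^2\right)dw,\qquad Q_-=\frac{m^2H}w+c,
\label{1D}
\end{equation}
where
\begin{equation}
H=1+w+\frac{w^2}3-\frac{w^4}5,\quad c=\frac38-\frac w7\quad(w<1);\qquad
H=R,\quad c=\frac{(R+1)^2}{16R^2}\quad(w>1).
\end{equation}

Suppose that a function $p(w)$ satisfies $p^2-p'\le Q_-$, is bounded at infinity, and is continuous apart from a possible upward jump at $w=1$. Then $g'^2+Q_-g^2+(pg^2)'\ge(g'+pg)^2\ge0$. Since $g$ decays by \eqref{decay}, the integral in \eqref{1D} is at least $p(\epsilon)g(\epsilon)^2$. Comparison with \eqref{capacity} shows that
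\begin{equation}
\mathcal C\ge\lim_{w\to0}\left[p(w)+m^2\Lambda(w)\right]-\frac13 .
\label{criterion}
\end{equation}

To construct $p$, we take for $w\le1$
\begin{equation}
s_1=w+\frac{w^2}3+\frac{2w^3}{45}-\frac{w^4}{45}-\frac{w^5}{60},\qquad
s_2=w+\frac{29w^2}{80}+\frac{7w^3}{1000}-\frac{w^4}{40}.
\end{equation}
We continue both functions to $w>1$ by setting $s_i''=1/2$, with $s_i$ and $s_i'$ continuous. Denote the quantities \eqref{Liouville} by $p_i,N_i,c_i$. The left limits of $s_i''$ at $w=1$ are $1/3$ and $0.467$, so that both $p_i$ jump upward. We claim that
\begin{equation}
N_1\le H,\qquad c_2\le c,\qquad c_1+\frac{2(N_2-H)}w\le c .
\label{three}
\end{equation}

For $w<1$, the first two inequalities are rows (b) and (e) of the table. Rows (c) and (d) state that
\[
c_1\le\tilde c\equiv\frac15+\frac{4w}{21}+\frac{w^2}{20},\qquad
N_2\le\tilde N\equiv H+\frac{7w}{80}-\frac{w^2}6-\frac{w^3}{40}.
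\]
The third inequality follows, because $\tilde c+2(\tilde N-H)/w=c$.

For $w>1$ we use the values $s_1=241/180$, $s_1'=293/180$, $s_2=1.3445$, and $s_2'=1.646$ at $w=1$. They give $N_1(1)<2$ and $N_2(1)<2.016$. In this range $s_i'^2-s_i$ is a positive constant and $s_i\ge ws_i(1)$, whence $N_i\le R+N_i(1)-2$. Furthermore, $s_i'\ge(R+1)/2$, and so $c_i=3/(16s_i'^2)\le1/(6R)$. All three inequalities now follow from
\[
\frac1{6R}+\frac{0.032}w\le\frac1{4R}\le c .
\]

Finally, put $p=\lambda p_1+(1-\lambda)p_2$ with $\lambda=m^2/(m^2+2)$, so that $m^2(1-\lambda)=2\lambda$. The expression $p^2-p'$ is convex in $p$, and therefore
\[
p^2-p'\le\frac{m^2H}w+\lambda m^2\frac{N_1-H}w+\lambda\left[c_1+\frac{2(N_2-H)}w\right]+(1-\lambda)c_2\le Q_- .
\]
Equation \eqref{criterion} gives
\begin{equation}
\mathcal C\ge(1-\lambda)\left(\frac{29}{80}-\frac13\right)=\frac7{120\,(m^2+2)},
\end{equation}
which is the lower bound in \eqref{main}.

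\subsection{The case of light fermions}

For small $m$ a better choice of $p$ is available. Consider the continuous function
\begin{equation}
p_*=\frac{66-23w+2w^2}{144}\quad(w\le1),\qquad p_*=\frac14+\frac1{4(R+2)}\quad(w\ge1).
\end{equation}
On $[0,1]$ the function $p_*^2-p_*'$ is convex. Its end values are below $0.370$ and $0.230$, and hence it lies below the linear function $c$. For $w>1$,
\[
p_*^2-p_*'=\frac1{16}+\frac1{8(R+2)}+\frac5{16(R+2)^2}\le\frac1{16}+\frac1{8R}+\frac1{16R^2}=c .
\]
Let $\tilde p$ be the function $p$ of the previous subsection, constructed for unit mass. By convexity, for $m<1$ the combination $p=m^2\tilde p+(1-m^2)p_*$ satisfies $p^2-p'\le Q_-$. The limit in \eqref{criterion} is at least $m^2\ln m^2+m^2/3+11(1-m^2)/24$. This proves \eqref{light}.

\subsection{The upper bound on the condensate}

In this case we need an admissible trial spinor. We take
\begin{equation}
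\Psi=\frac{g(w)}{w\,g(\epsilon)}\,\frac\eta{\sqrt{\rho(w)}},\qquad
\eta=\left(\sqrt{1-y}\left(1+\frac y2\right),\ \frac{\sqrt{xy}}2\right),\qquad \rho=\overline{|\eta|^2},
\label{trial}
\end{equation}
where $g$ is a positive, exponentially decaying function to be chosen below. The spinor $\eta$ is smooth everywhere, and $|\eta|^2=1-3y^2/4-y^3/4+xy/4$. Integration gives
\begin{equation}
\rho=1-\frac{5w^2}{24}+\frac{w^3}{16}+\frac{3w^4}{80}\quad(w\le1),\qquad
\rho=\frac{49}{240w}+\frac9{16}+\frac w8\ge\frac78\quad(w\ge1).
\end{equation}
In particular, $\Psi$ is admissible.

For any function $F(w)$, the relation $\rho'=2\,\overline{\eta\cdot\nabla_w\eta}$ implies
\[
\overline{\left|\nabla_w\left(F\eta/\sqrt\rho\right)\right|^2}=F'^2+F^2\left(\frac{\overline{|\nabla_w\eta|^2}}\rho-\frac{\rho'^2}{4\rho^2}\right).
\]
Dropping the last term, we obtain from \eqref{energy}
\begin{equation}
E_\epsilon(\Psi)\le\frac1\epsilon+\frac1{g(\epsilon)^2}\int_\epsilon^\infty\left[g'^2+\left(\frac{m^2N_+}w+c_+\right)g^2\right]dw,
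\label{upper1D}
\end{equation}
where
\[
N_+=R+\frac1{w\rho}\int_0^{y_*}y^2|\eta|^2dy,\qquad c_+=\frac1{w^2\rho}\int_0^{y_*}r^2|\nabla\eta|^2dy .
\]
We compare these coefficients with the quantities \eqref{Liouville} for $s_3=w+w^2/3+2w^3/45$.

Consider first $N_+$. The product $\rho(N_+-R)$ equals $w^2/3-11w^4/80-w^5/24$ for $w\le1$, and $11/(120w)+1/16$ for $w\ge1$. In both cases it is at most $\rho w^2/3$. Since
\[
s_3'^2-\frac{s_3}w\left(1+w+\frac{w^2}3\right)=\frac{w^3}{45}+\frac{2w^4}{675},
\]
we have $N_+\le N_3$.

To estimate $c_+$, we substitute $\eta$ into \eqref{gradient}:
\begin{equation}
r^2|\nabla\eta|^2=\frac w8+\frac y4+\frac{y^2}4+\frac{5y^3}8+v|\eta|^2-\frac x{2\sqrt r}\left(1+\frac{y^2}2\right),\qquad
v=\frac x4+\frac{x(8+x^2)}{16r}.
\end{equation}
For all $x\ge0$ one has $x/2\le v\le3x/4+x^2/16$. Also, $2\sqrt r\le2+x$ gives
\[
v-\frac x{2\sqrt r}\le\frac x4+\frac{x^2(x-2)(x+4)}{16(x+1)(x+2)}\le\frac x4+\frac{x^2(x-2)}{32}.
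\]
The last step holds because $(x+4)/[(x+1)(x+2)]$ decreases and equals $1/2$ at $x=2$. Thus
\begin{equation}
r^2|\nabla\eta|^2\le\frac x{32}\left(12-2x+x^2\right)+\frac{3y}8+\frac{y^2}4+\frac y{16}\left(10y^2-6xy+3x^2\right)+\frac{x^3y}{64}.
\end{equation}
The right-hand side is nonnegative for all $x,y\ge0$, so we may extend its integral from $y_*$ to $w$. For all $w>0$ this yields
\begin{equation}
\rho\,c_+\le\Gamma\equiv\frac38+\frac w{16}+\frac{19w^2}{128}+\frac{w^3}{1280}.
\end{equation}

Now put $t=s_3'-1=2w/3+2w^2/15$. Then $c_3=(3+4t)/[15(1+t)^2]$, and
\begin{equation}
B\equiv c_3+\frac7{40}s_3'^2=\frac38+\frac{13t}{60}+\frac{7t^2}{40}+\frac{t^2(1+2t)}{15(1+t)^2}.
\end{equation}
The two middle terms add up to at least $13w/90+8w^2/75+7w^3/225$. The last term is at least $4t^2/75\ge16w^2/675$ for $w\le1$. It increases with $t$, and so exceeds $3/100$ for $w\ge1$. Therefore
\begin{equation}
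B\ge B_-\equiv\frac38+\frac w7+\frac{w^2}{10}+\frac3{100}\left[w^3+\min(1,w^2)\right].
\end{equation}
For $w\le1$, row (f) of the table shows that $\rho B_-\ge\Gamma$. For $w\ge1$,
\[
10^3\left(\tfrac78B_--\Gamma\right)\ge-21+62w-61w^2+25w^3>0,
\]
since this cubic is increasing and equals $5$ at $w=1$. Hence $c_+\le B$ everywhere, and the potential in \eqref{upper1D} does not exceed
\begin{equation}
Q_+=p_3^2-p_3'+\frac7{40}s_3'^2 .
\end{equation}

It remains to choose $g$. For $g=g_0(s_3)/\sqrt{s_3'}$ we have $g'=-p_3g$, and
\[
\int_\epsilon^\infty\left(g'^2+Q_+g^2\right)dw=p_3(\epsilon)g(\epsilon)^2+\frac7{40}\int_{s_3(\epsilon)}^\infty g_0^2\,d\ell .
\]
Equations \eqref{g0prop} and \eqref{capacity} then give $\mathcal C\le7/(120m^2)$.

Alternatively, multiply this $g$ by $e^{-bs_3}$ with $b=\sqrt{7/40}$. Then $p=-g'/g=p_3+bs_3'$ satisfies $p^2-p'=Q_++2bs_3'^2P(s_3)\ge Q_+$. The integral is now at most $p(\epsilon)g(\epsilon)^2$, which gives $\mathcal C\le b$. This completes the proof of \eqref{main}.

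\subsection{Discussion of the results}

The two sides of \eqref{main} agree at large mass:
\begin{equation}
\frac{m^2}{m^2+2}\le\frac{\langle\bar\psi\psi\rangle_H}{\langle\bar\psi\psi\rangle_{\rm DS}}\le1,\qquad
\langle\bar\psi\psi\rangle_{\rm DS}=\frac7{480\pi^2\tilde m\,r_H^4}.
\end{equation}
The denominator is the known DeWitt-Schwinger value $7R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}/(5760\pi^2\tilde m)$ at the horizon; cf.\ Ref.~\cite{TWZ}. Its coefficient was not an input to the proof, so the agreement is a check on the calculation. What is new is that this value is an upper bound at every mass, with an explicit error. For $m\ge15$, for example, the error is below one percent.

The growth of the DeWitt-Schwinger value at small mass is not shared by the true condensate. In flat space, light fermions at the Hawking temperature have the condensate $\tilde mT_H^2/6=m/(96\pi^2r_H^3)$. Equations \eqref{main} and \eqref{light} give
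\begin{equation}
3\le\liminf_{m\to0}\frac{\langle\bar\psi\psi\rangle_H}{\tilde mT_H^2/6}\le\limsup_{m\to0}\frac{\langle\bar\psi\psi\rangle_H}{\tilde mT_H^2/6}\le24\sqrt{\frac7{40}}<10.1 .
\end{equation}
Thus the condensate vanishes linearly in the chiral limit: the horizon does not break the chiral symmetry of the free field spontaneously. For all masses its sign is that of a thermal condensate, which is the sign that opposes chiral symmetry breaking in four-fermion models.

The Green's function itself can be compared with the ansatz of Ref.~\cite{DF}, which has the time dependence $e^{-i\Omega t}$ and a source decaying with the exponent $\sqrt{m^2-\Omega^2}$. There $\Omega$ is a real number found numerically. Here the dependence $e^{\pm i\chi/2}$ is fixed by the symmetry at $X_0$ and corresponds to $\Omega=\pm i/4$, the lowest fermionic Matsubara frequency. With this value, $\sqrt{m^2-\Omega^2}$ is the exponent $\Sigma$ in \eqref{decay}. The bound \eqref{decay} decays exponentially even as $m\to0$.

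\section{Discussion and conclusions}

We asked whether a fermion condensate exists at the event horizon and how large it is. For a free Dirac field in the Hartle-Hawking state it exists for every nonzero mass, is positive, and obeys the bounds \eqref{main} and \eqref{light}. The associated two-point function is smooth away from coincident points, including on the horizon, and decays exponentially. These conclusions follow from the canonical anticommutation relations alone. They do not exclude a modification of those relations, but they show that a horizon condensate does not require one.

The bounds are asymptotically exact for heavy fermions. For $m\lesssim1$ they fix the sign and the linear dependence on the mass as $m\to0$, but leave a sizable numerical range. The proof relies on the two rotations that fix a point of the horizon. It therefore does not determine the sign of the condensate throughout the exterior, and it does not cover the Unruh state or interacting fermions.

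\end{document}
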